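\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\def\Var{\operatorname{Var}}

\title[Twice differentiable lifts over invariants]
{Twice differentiable lifts over invariants\\ for arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\to O(V)$ be any representation of a compact Lie group whose invariants are generated in degrees at most $d$. Every $C^{2d}$-curve in $V/G$ has a lift to $V$ which is twice differentiable everywhere and whose second derivative is locally integrable. More generally, for $k>d$ every $C^k$-curve has a $C^1$-lift with an expansion of order $k/d$ at each point, whose derivative has locally finite $p$-variation for $p=\max\{1,d/(k-d)\}$. The lift can be chosen orthogonal to the orbits unless $d$ divides $k$, and this exception is necessary. In particular the roots of a $C^{2n}$-curve of hyperbolic polynomials of degree $n$ can be chosen in $W^{2,1}_{\mathrm{loc}}$. Examples show that the numbers $2d$ and $p$ are sharp.
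\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act orthogonally on a finite dimensional Euclidean space $V$. Homogeneous generators $\sigma_1,\dots,\sigma_n$ of $\R[V]^G$ define a map $\sigma:V\to\R^n$ which identifies $V/G$ with $\sigma(V)$. A \emph{lift} of a curve $c$ in $\sigma(V)$ is a curve $\bar c$ in $V$ with $\sigma\circ\bar c=c$. We ask how regular a lift can be if $c$ is of class $C^k$ as a curve in $\R^n$. The answer involves the largest degree $d$ in a minimal system of generators.

The problem was posed by Alekseevsky, Kriegl, Losik, and Michor \cite{AKLM}. Kriegl, Losik, Michor, and Rainer \cite{II} found differentiable lifts of $C^d$-curves, and they named twice differentiable lifts for general $G$ as their long-term goal. In \cite{III} they reached it for finite groups and polar representations. Their hypothesis was weakened in \cite{add}. The strongest results known to us are due to Parusi\'nski and Rainer \cite{PR}; see also the survey \cite{survey}. For every $G$, curves of class $C^{d-1,1}$ have locally Lipschitz lifts and curves of class $C^d$ have $C^1$-lifts. For finite $G$, and hence for polar representations, $C^{2d}$-curves have twice differentiable lifts.

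For the symmetric group acting on $\R^n$, a lift is a choice of the roots of a curve of hyperbolic (monic, real-rooted) polynomials of degree $n=d$. Here the Lipschitz bound is Bronshtein's theorem \cite{Br}, and the statements for $C^n$ and $C^{2n}$ are due to Colombini, Orr\`u, and Pernazza \cite{COP}. As far as we know, integrability of the second derivatives of the roots has been obtained only in degrees two and three, by Tarama \cite{Ta}, and for special families such as eigenvalues of Hermitian matrices, by Rainer \cite{Ra}.

We prove that, \emph{for every representation of a compact Lie group, every $C^{2d}$-curve has a lift which is twice differentiable everywhere and belongs to $W^{2,1}_{\mathrm{loc}}$} (corollary \ref{twice}). This is the case $k=2d$ of theorem \ref{main}, which covers all $k>d$ and bounds the $p$-variation of $\bar c'$ in terms of $c$. After two preparatory sections, on gluing (section \ref{secglue}) and on the structure of a curve at one point (section \ref{secred}), the essential estimate is proved in section \ref{secE}. Global lifts and hyperbolic polynomials follow in section \ref{secmain}. In section \ref{secorth} we show that the lift can be taken orthogonal to the orbits if $d\nmid k$, with no polarity assumption. So $C^{d+1}$-curves have orthogonal $C^1$-lifts, and $C^{2d+1}$-curves have orthogonal twice differentiable lifts. Section \ref{secsharp} shows that none of the numbers $2d$, $p$, $d+1$, $2d+1$ can be lowered in general. It also shows that $C^\infty$-curves need not have $C^2$-lifts whenever some slice representation has a disconnected orbit.

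Induction over slices, division by $t$, and gluing by a motion along the orbits come from \cite{AKLM,II,III}. Rescaling by the invariant $|v|^2$, combined with interpolation inequalities, is the method of \cite{PR}. The local scale used in theorem \ref{allE} is that of Fefferman and Phong \cite{FP}. The main new ingredient is an estimate for nearly constant curves, which makes the contributions of all scales near an approximate zero of $c$ summable.

Two questions are not settled here. One is the existence of $C^2$-lifts when all slice representations have connected orbits; for $SO(2)$ acting on $\R^2$ they exist by Bony's theorem \cite{Bony}. The other is the least sufficient $k$ for those representations whose orbits are already separated by invariants of degree less than $d$.

\section{Preliminaries}

\subsection{The setting}\label{setting}
For a representation $\rho:G\to O(V)$ let $d(\rho)$ be the largest degree in a minimal system of homogeneous generators of $\R[V]^G$. We fix integers $k>d\ge2$, consider only representations with $d(\rho)\le d$, and put
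\[
s=k/d,\qquad m=\lfloor s\rfloor,\qquad p=\max\{1,1/(s-1)\}.
\]
We use homogeneous generators of degrees $d_i\le d$ with $\sigma_1(v)=|v|^2$, adjoining this invariant if necessary. For $\lambda\in\R$ write $\lambda\cdot y=(\lambda^{d_i}y_i)_i$, so that $\sigma(\lambda v)=\lambda\cdot\sigma(v)$. The set $\sigma(V)$ is closed, and
\begin{equation}\label{dom}
|y_i|\le C\,y_1^{d_i/2}\qquad(y\in\sigma(V)).
\end{equation}
Constants $C$ may depend on $\rho,\sigma,k,d$ and on a given bound $K$, but not on the curve.

Let $W$ be the orthogonal complement of $V^G$. Then $V/G=V^G\times W/G$, and the lifts of $c=(c^G,c^W)$ are the curves $c^G+x$, where $x$ lifts $c^W$.

\subsection{Slices}\label{slice}
Let $v\in V$, $H=G_v$, and $N=(\g.v)^\perp$. The slice representation $\rho':H\to O(N)$ satisfies $d(\rho')\le d(\rho)$ by \cite[2.4]{III}. Let $\tau$ be its orbit map. By the slice theorem there is a ball $B\subseteq N$ about $0$ such that $[g,x]\mapsto g(v+x)$ is a diffeomorphism of $G\times_HB$ onto an open tube around $G.v$. Cut off the invariant map $g(v+x)\mapsto\tau(x)$ and apply Schwarz's theorem $C^\infty(V)^G=\sigma^*C^\infty(\R^n)$ \cite{Sch}. This gives a neighborhood $U$ of $\sigma(v)$ and a smooth map $\Phi$ on $\R^n$, with $\Phi(\sigma(v))=0$, such that:
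\begin{quote}
If $c$ is a curve in $\sigma(V)\cap U$, then $\Phi\circ c$ is a curve in $\tau(N)$, and $v+x$ lifts $c$ whenever $x$ lifts $\Phi\circ c$.
\end{quote}
If $v\notin V^G$, then $H\ne G$. Induction over $G$ is legitimate, since descending chains of closed subgroups are finite.

Let $\m$ be an $\mathrm{Ad}(H)$-invariant complement of $\h$ in $\g$. The formula $\psi(Xv+x)=\exp(X)(v+x)$, for $X\in\m$ and $x\in N$, defines a local diffeomorphism of $V$ with $\psi(0)=v$ and $d\psi(0)=\id$.

Call $t_*$ \emph{generic} for a continuous curve $c$ if the orbit type of $c(t)$ is constant near $t_*$. Every open interval contains generic points: take one where the isotropy group has least dimension and, subject to this, fewest components.

\begin{lemma*}
Let $t_*$ be generic, and let $\gamma_1,\gamma_2$ be $C^1$-lifts with $\gamma_1(t_*)=\gamma_2(t_*)=v$. Near $t_*$ the curves $\psi^{-1}\circ\gamma_i$ have the same $N$-component, and it lies in $N^H$. In particular $\gamma_1'(t_*)-\gamma_2'(t_*)\in\g.v$.
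\end{lemma*}

\begin{proof}
The isotropy group of $v+x$ is $H_x$, which is conjugate to $H$ only if $x\in N^H$. The two $N$-components lie in one $H$-orbit, so they coincide.
\end{proof}

\subsection{Norms}\label{norms}
For a compact interval $J$, let $\frac12J$ be the open concentric interval of half the length. For a bounded open interval $J$, let $2J$ be the closed concentric interval of twice the length. Put
\[
\|f\|_J=\max_{0\le l\le k}|J|^l\sup_J|f^{(l)}|,\quad
\eta_J(f)=\max_{1\le l\le k}|J|^l\sup_J|f^{(l)}|,\quad
[c]_J=\max_i\|c_i\|_J^{1/d_i}.
\]
We shall use the standard interpolation inequality
\begin{equation}\label{interp}
\|f\|_J\le C\big(\sup_J|f|+|J|^k\sup_J|f^{(k)}|\big).
\end{equation}
The $p$-variation $\Var_p(f;J)$ is the supremum of $(\sum_j|f(t_{j+1})-f(t_j)|^p)^{1/p}$ over all finite increasing sequences in $J$. For $f\in C^1$ it is at most $\int_J|f'|$. Put
\[
\|f\|_{p,J}=\sup_J|f|+\Var_p(f;J),\qquad E_J(\gamma)=\|\gamma'\|_{p,J}.
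\]
The norm $\|\cdot\|_{p,J}$ is submultiplicative.

\begin{lemma*}
If the subintervals $J_\nu$ of $J$ cover $\{f\ne0\}$, then
\begin{equation}\label{cover}
\|f\|_{p,J}\le3\Big(\sum_\nu\|f\|_{p,J_\nu}^p\Big)^{1/p}.
\end{equation}
\end{lemma*}

\begin{proof}
The pairs $(t_j,t_{j+1})$ which lie in a common $J_\nu$ contribute at most $\sum\Var_p(f;J_\nu)^p$. Any other pair contributes at most $2^{p-1}(|f(t_j)|^p+|f(t_{j+1})|^p)$, and each $J_\nu$ contains an endpoint of at most two such pairs. Hence $\Var_p(f;J)^p\le2^p\sum\|f\|_{p,J_\nu}^p$. The bound for the supremum is clear.
\end{proof}

\subsection{Admissible curves}
Let $\lambda>0$, and let $\gamma$ be $C^1$ on a punctured neighborhood of $t_0$. We say that $\gamma$ has an \emph{expansion of order $\lambda$} at $t_0$ if, for some polynomial $P$,
\[
\gamma(t)=P(t)+o(|t-t_0|^\lambda),\qquad\gamma'(t)=P'(t)+o(|t-t_0|^{\lambda-1}).
\]
If $\lambda>1$, then $\gamma$ extends to a $C^1$-curve through $t_0$. A $C^1$-curve on an open interval is \emph{admissible} if it has an expansion of order $s$ at every point and $E_J(\gamma)<\infty$ for all compact subintervals $J$. This is a local property, and all $C^k$-curves have it. By the chain rule, expansions and admissibility are preserved by $\gamma\mapsto\Psi(t,\gamma(t))$ for smooth $\Psi$.

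\section{Gluing lifts}\label{secglue}

\begin{lemma}\label{glue2}
Let $\gamma_1,\gamma_2$ be admissible lifts of $c$ on an open interval $J$. There are $g\in G$ and an admissible lift $\gamma$ on $J$ which equals $\gamma_1$ to the left and $g\gamma_2$ to the right of a compact subinterval, such that $E_J(\gamma)\le C(E_J(\gamma_1)+E_J(\gamma_2))$. The constant is absolute.
\end{lemma}

\begin{proof}
We may assume that $0\in J$ is generic and, after applying some $g$ to $\gamma_2$, that $\gamma_1(0)=\gamma_2(0)=v$. Put $Z_i=\psi^{-1}\circ\gamma_i$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. On $I_\epsilon=(-\epsilon,\epsilon)$ define
\[
Z(t)=Z_1(t)+\chi(t/\epsilon)(Z_2(t)-Z_1(t)),\qquad\gamma=\psi\circ Z.
\]
By lemma \ref{slice}, $Z$ has the same $N$-component as $Z_1$. So $\gamma$ is an admissible lift, which we continue by $\gamma_1$ and $\gamma_2$.

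Since $Z_1(0)=Z_2(0)$, we have $\|Z_2-Z_1\|_{p,I_\epsilon}\le3\epsilon\sup_{I_\epsilon}|Z_2'-Z_1'|$. The product rule gives $E_{I_\epsilon}(Z)\le C(E_{I_\epsilon}(Z_1)+E_{I_\epsilon}(Z_2))$. The derivatives of $Z$ and $\gamma_i$ on $I_\epsilon$ are bounded independently of $\epsilon$, and $d\psi(0)=\id$. Hence $\|d\psi(Z)\|_{p,I_\epsilon}$ and $\|d\psi^{-1}(\gamma_i)\|_{p,I_\epsilon}$ are at most $2$ for small $\epsilon$. This gives the estimate on $I_\epsilon$, and \eqref{cover} gives it on $J$.
\end{proof}

A \emph{chain} is a finite or infinite family of bounded open intervals $J_\nu=(a_\nu,b_\nu)$, indexed by consecutive integers, with $a_\nu<a_{\nu+1}<b_\nu<b_{\nu+1}$ and $b_\nu\le a_{\nu+2}$. No point lies in three members. A minimal finite cover of a compact interval by bounded open intervals is a chain. So are the intervals
\[
D_r=(r,2r),
\]
when $r$ runs through a geometric progression of ratio $\sqrt2$. Note that $2D_r=[r/2,5r/2]$.

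\begin{proposition}\label{glue}
Let $\gamma_\nu$ be admissible lifts of $c$ on the members $J_\nu$ of a chain. Then $c$ has an admissible lift $\gamma$ on their union with
\[
E_{J_\nu}(\gamma)\le C\sum_{|\mu-\nu|\le1}E_{J_\mu}(\gamma_\mu)\qquad\text{for all }\nu.
\]
\end{proposition}

\begin{proof}
Start at one index and proceed in both directions, applying lemma \ref{glue2} on the pairwise disjoint overlaps. Elements of $G$ do not change $E$. The estimate follows from \eqref{cover}.
\end{proof}

\section{Reduction at a point}\label{secred}

Let $c$ be a $C^k$-curve. The function $f=|\pr_W\bar c|^2$ does not depend on the lift and is of class $C^k$. We call $t_0$ \emph{flat} if $f(t)=o(|t-t_0|^{2s})$. As $2s\le k$, this means that $f^{(l)}(t_0)=0$ for $l\le2s$. So the flat points form a closed set.

\begin{proposition}\label{red}
Let $c$ be a $C^k$-curve in $\sigma(V)$ defined near $0$, and put $(G_0,V_0)=(G,V)$. There are vectors $v_j\in V_j$ $(0\le j\le m)$, where $(G_{j+1},V_{j+1})$ denotes the slice representation of $(G_j,V_j)$ at $v_j$, and a $C^k$-curve $b$ in $V_{m+1}/G_{m+1}$, defined on a punctured neighborhood of $0$, such that:
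\begin{enumerate}
\item If $x$ lifts $b$ and $P(t)=\sum_{j=0}^mt^jv_j$, then $P+t^mx$ lifts $c$.
\item $[b]_{\pm2D_r}=o(r^{s-m})$ as $r\to0$. In particular $x=o(|t|^{s-m})$.
\item If $0$ is not flat, then $G_{m+1}\ne G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an integer $\lambda\ge0$, let $S^\lambda$ consist of the $C^k$-maps on a punctured neighborhood of $0$ of the form $Q+R$, where $Q$ is a polynomial and $R^{(l)}=o(|t|^{\lambda-l})$ for $0\le l\le k$. We have $C^k\subseteq S^k$ and $S^{\lambda+1}\subseteq S^\lambda$. We need three facts.

(a) $S^\lambda$ is stable under smooth maps $\Phi$. Indeed,
\[
\Phi(Q+R)=\Phi(Q)+\Big(\int_0^1d\Phi(Q+uR)\,du\Big)R,
\]
where $\Phi(Q)$ is smooth and the $l$-th derivative of the integral is $O(|t|^{-l})$.

(b) If $f\in S^\lambda$ and $f=O(|t|^j)$ with $j\le\lambda$, then $t^j$ divides $Q$, and so $t^{-j}f\in S^{\lambda-j}$.

(c) If $b\in S^\lambda$ is a curve in an orbit space and $b(t)\to0$, then $b_1=O(t^2)+o(|t|^\lambda)$. This is trivial for $\lambda=0$. For $\lambda\ge1$ the polynomial part of $b_1$ has no linear term, because $b_1\ge0$ on both sides of $0$.

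Put $c^0=c$. Suppose that $c^j\in S^{k-jd}$ is a curve in $V_j/G_j$. Choose $v_j$ over $\lim_{t\to0}c^j(t)$ and pass to the slice at $v_j$. The curve $b^j=\Phi\circ c^j$ lies in $S^{k-jd}$ and tends to $0$. If $j<m$, then $k-jd\ge d\ge2$, so (c) and \eqref{dom} give $b^j_i=O(|t|^{d_i})$. By (b), $c^{j+1}=t^{-1}\cdot b^j$ lies in $S^{k-(j+1)d}$. We end with $b=b^m$, and (1) holds by construction.

Let $\lambda=k-md$, so that $\lambda<d$ and $\lambda/d=s-m$. By (c), $b_1=o(|t|^{2\lambda/d})$. Hence $b_i=o(|t|^{\lambda d_i/d})$. As $\lambda d_i/d\le\lambda$, the polynomial part of $b_i$ satisfies the same estimate. Therefore $\|b_i\|_{\pm2D_r}=o(r^{\lambda d_i/d})$, which is (2).

If $G_{m+1}=G$, then all $v_j$ lie in $V^G$. Then (1) and (2) show that $0$ is flat.
\end{proof}

\section{Property $(\E)$}\label{secE}

\subsection{The property}
We say that $\rho$ has \emph{property $(\E)$} if for every $K\ge1$ there is a constant $C$ such that the following holds. Each $C^k$-curve $c$ in $\sigma(V)$ on a compact interval $J$, with $\|c\|_J\le K$, has an admissible lift $\bar c$ on $\frac12J$ with
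\begin{equation}\label{E1}
|J|\,E_{\frac12J}(\bar c)\le C\,\eta_J(c)^{1/d}.
\end{equation}
This does not depend on the generators, and it is invariant under affine changes of $t$. Applying it to $[c]_J^{-1}\cdot c$, we see that every $C^k$-curve $c$ on $J$ has an admissible lift with
\begin{equation}\label{E2}
|J|\,E_{\frac12J}(\bar c)\le C\,[c]_J.
\end{equation}

In the next three lemmas we assume that $V^G=\{0\}$ and that all representations of proper closed subgroups of $G$ have property $(\E)$, subject to the convention of \ref{setting}.

\begin{lemma}\label{away}
If $\|c\|_J\le K$ and $c_1\ge1/K$ on $J$, then $c$ has an admissible lift satisfying \eqref{E1}.
\end{lemma}

\begin{proof}
Let $J=[-1,1]$. Cover the compact set $\{y\in\sigma(V):1/K\le y_1\le K\}$ by finitely many neighborhoods $U$ as in \ref{slice}, belonging to vectors $v\ne0$. There is $\theta=\theta(K)>0$ such that $c$ maps each compact subinterval $J'$ of length $\theta$ into one of them. We have $\|\Phi\circ c\|_{J'}\le C$ and $\eta_{J'}(\Phi\circ c)\le C\eta_J(c)$. Property $(\E)$ for the slice gives a lift $v+x$ on $\frac12J'$ with $E\le C\eta_J(c)^{1/d}$. Glue these lifts along a fixed finite chain.
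\end{proof}

\begin{lemma}\label{nonflat}
Suppose that $0$ is not flat, and let $P$ be as in proposition \ref{red}. Then $c$ has an admissible lift $\bar c$ near $0$ with $\bar c-P=o(|t|^s)$ and $E_{(-r,r)}(\bar c-P)=o(r^{s-1})$ as $r\to0$.
\end{lemma}

\begin{proof}
Apply \eqref{E2} for the proper subgroup $G_{m+1}$ to $b$ on the intervals $\pm2D_r$, and glue on each side of $0$. We obtain an admissible lift $x$ of $b$ with $x=o(|t|^{s-m})$ and $E_{\pm D_r}(x)=o(r^{s-m-1})$. Hence $t^mx=o(|t|^s)$ and $E_{\pm D_r}(t^mx)=o(r^{s-1})$. Since $s>1$, the curve $t^mx$ extends to a $C^1$-curve with derivative $0$ at $0$. Summing a geometric series in \eqref{cover} shows that $\bar c=P+t^mx$ has the required properties.
\end{proof}

\begin{lemma}\label{key}
For $K\ge1$ there are $\theta\in(0,1)$ and $C$ such that the following holds. If $|c_i^{(l)}|\le K$ on $[-1,1]$ for all $i$ and $l\le k$, and if $\max\{c_1(0),|c_1''(0)|\}\ge1$, then $c$ has an admissible lift on $(-\theta,\theta)$ with $E\le C$.
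\end{lemma}

\begin{proof}
Put $r_0=1/(4K)$ and $\kappa=(r_0/8)^2$. If $c_1(0)\ge\kappa$, then $c_1\ge\kappa/2$ for $|t|\le\kappa/(2K)$, and lemma \ref{away} applies.

Let $c_1(0)<\kappa$. Since $k\ge3$, we have $|c_1''|\ge\frac12$ on $[-2r_0,2r_0]$. The sign is positive, for otherwise $c_1(r_0)+c_1(-r_0)\le2\kappa-r_0^2/2<0$. Let $t_1$ be the minimum point of $c_1$ on this interval, and put $\delta=c_1(t_1)^{1/2}$. From $\kappa>c_1(0)\ge\delta^2+t_1^2/4$ we get $|t_1|<r_0/4$ and $\delta<r_0/8$. Move $t_1$ to the origin. It now suffices to lift $c$ on $(-r_0/2,r_0/2)$, and we know that
\begin{equation}\label{quad}
\delta^2+t^2/4\le c_1(t)\le\delta^2+Kt^2/2\qquad(|t|\le r_0).
\end{equation}
So $|c_i(t)|\le C(\delta+|t|)^{d_i}$ by \eqref{dom}.

\emph{The central interval.} If $\delta>0$, then \eqref{interp} gives
\begin{equation}\label{central}
\|c_i\|_{[-8\delta,8\delta]}\le C\delta^{d_i}.
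\end{equation}
Apply lemma \ref{away} to $\delta^{-1}\cdot c$ and multiply the lift by $\delta$. With $r_1=2\delta$, we obtain a lift of $c$ on $(-2r_1,2r_1)$ with $E\le C$. If $\delta=0$, then $0$ is not flat, $v_0=0$, and $|v_1|^2=c_1''(0)/2\le K$. Lemma \ref{nonflat} then gives such a lift for some small $r_1\in(0,r_0/4)$.

\emph{The outer intervals.} Since $d_i+1\le k$, Taylor's formula gives
\[
c_i(t)=\sum_{l<d_i}y_{il}t^l+y_it^{d_i}+R_i(t),\qquad|R_i^{(l)}(t)|\le C|t|^{d_i+1-l}\quad(l\le k).
\]
Here $|y_{il}|\le C\delta^{d_i-l}$. This follows from \eqref{central} if $\delta>0$, and from $c_i=O(|t|^{d_i})$ if $\delta=0$. So for $t\ne0$ with $\delta\le|t|\le r_0$, the curve $a=t^{-1}\cdot c$ satisfies
\[
\tfrac14\le a_1\le1+K,\qquad|t^la^{(l)}(t)|\le C(\delta/|t|+|t|)\quad(1\le l\le k).
\]
Let $r$ run through the numbers $2^{\nu/2}r_1\le2r_0/5$ with $\nu\ge0$. Then $2D_r\subseteq[\delta,r_0]$, and the union of the $D_r$ is an interval $D=(r_1,r_2)$ with $r_2>r_0/2$. Lemma \ref{away} and proposition \ref{glue} give an admissible lift $\gamma$ of $a$ on $D$ with
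\[
rE_{D_r}(\gamma)\le C\omega_r,\qquad\omega_r=(\delta/r+r)^{1/d}.
\]
The sum of the $\omega_r$ is dominated by two geometric series, so it is bounded independently of $\delta$ and $r_1$. Thus
\[
\|\gamma\|_{p,D}\le C+\int_D|\gamma'|\le C,\qquad
\|t\gamma'\|_{p,D}\le C\Big(\sum_r\omega_r^p\Big)^{1/p}\le C.
\]
Hence the lift $t\gamma$ of $c$ satisfies $E_D(t\gamma)\le C$. The same argument works on $-D$. Finally we glue the three lifts.
\end{proof}

\begin{theorem}\label{allE}
Every representation with $d(\rho)\le d$ has property $(\E)$.
\end{theorem}

\begin{proof}
We use induction over $G$. The component $c^G$ is its own lift and satisfies \eqref{E1}. This settles the trivial group, and it allows us to assume that $V^G=\{0\}$. So the three lemmas are available. We take $J=[-1,1]$. In steps 1 and 2 we prove \eqref{E2}, and there we may assume that $[c]_J\le1$.

\emph{Step 1: curves without flat points.} We show that every $t_0\in[-\frac12,\frac12]$ is the center of an open interval $J_{t_0}\subseteq J$ carrying an admissible lift with
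\begin{equation}\label{local}
E^p\le C|J_{t_0}|.
\end{equation}
Put $\alpha=\min\{s,2\}=1+1/p$ and
\[
h=\tfrac12\max\big\{c_1(t_0)^{1/(2\alpha)},\,|c_1''(t_0)|^{1/(2\alpha-2)}\big\}\le\tfrac12.
\]
Suppose that $h>0$. Since $c_1\ge0$ and $2\alpha\le\min\{k,4\}$, we have for $|r|\le h$
\[
c_1(t_0+r)\le c_1(t_0+r)+c_1(t_0-r)\le2c_1(t_0)+|c_1''(t_0)|h^2+Ch^{\min\{k,4\}}\le Ch^{2\alpha}.
\]
By \eqref{dom}, \eqref{interp}, and $\alpha d_i\le k$, the curve $\hat c(u)=h^{-\alpha}\cdot c(t_0+hu)$ has $C^k$-norm at most $C$ on $[-1,1]$. By the choice of $h$, $\max\{\hat c_1(0),|\hat c_1''(0)|\}\ge1$. Lemma \ref{key} gives a lift of $c$ on $(t_0-\theta h,t_0+\theta h)$ with $E\le Ch^{\alpha-1}$. This is \eqref{local}.

Suppose that $h=0$, and apply lemma \ref{nonflat} at $t_0$. Here $v_0=v_1=0$. As $t_0$ is not flat, we must have $m\ge2$. So $p=1$ and $|v_2|^2=c_1^{(4)}(t_0)/24\le1$. The lift therefore has $E\le7r$ on $(t_0-r,t_0+r)$ for small $r$. This is \eqref{local} again.

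Now choose a finite chain of intervals $J_{t_0}$ covering $[-\frac12,\frac12]$. Their lengths add up to at most $4$. Proposition \ref{glue}, \eqref{cover}, and \eqref{local} give a lift with $E\le C$. By scaling, \eqref{E2} holds on every interval without flat points.

\emph{Step 2: flat points.} Let $F$ be the set of flat points in $(-1,1)$. For $t_0\in F$, \eqref{dom} gives $c_i=o(|t-t_0|^{sd_i})$, so $c_i^{(l)}(t_0)=0$ for $l\le sd_i$. We apply Taylor's formula, using one more derivative if $d_i<d$ and the uniform continuity of $c_i^{(k)}$ if $d_i=d$. It gives
\begin{equation}\label{flat}
[c]_{J'}\le\omega(r)r^s\qquad\text{for }J'\subseteq J\cap[t_0-r,t_0+r],
\end{equation}
where $\omega$ is independent of $t_0$, $\omega\le C$, and $\omega(r)\to0$ as $r\to0$.

Write each component of $\Omega=(-1,1)\setminus F$ as the union of a Whitney chain. This means that $2J_\nu\subseteq\Omega$ and that $|J_\nu|$ is comparable to the distance from $J_\nu$ to $\partial\Omega$, and hence to the lengths of the adjacent members. Keep only the members which meet $\frac12J$. Each of them lies within distance $C|J_\nu|$ of $F$ or has length at least $1/C$. Step 1, \eqref{flat}, and gluing give an admissible lift $\bar c$ on their union with
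\[
E_{J_\nu}(\bar c)\le\tilde\omega(|J_\nu|)\,|J_\nu|^{s-1},
\]
where again $\tilde\omega\le C$ and $\tilde\omega(r)\to0$.

Put $\bar c=0$ on $F$. At each $t_0\in F\cap\frac12J$ we have $|\bar c|=c_1^{1/2}=o(|t-t_0|^s)$, so $\bar c'(t_0)=0$. Moreover $\bar c'(t)=o(|t-t_0|^{s-1})$, because $|J_\nu|\le C|t-t_0|$ for $t\in J_\nu$. Since $(s-1)p\ge1$, \eqref{cover} gives $E_{\frac12J}(\bar c)^p\le C\sum|J_\nu|\le C$. So $\bar c$ is admissible, and \eqref{E2} is proved.

\emph{Step 3: nearly constant curves.} Let $\|c\|_J\le K$, $\eta=\eta_J(c)$, and $\epsilon=c_1(0)^{1/2}$. Let $\Lambda$ be a large constant depending on $K$. If $\epsilon^d\le\Lambda\eta$, then
\[
\|c_i\|_J\le C(\epsilon^{d_i}+\eta)\le C\eta^{d_i/d},
\]
and \eqref{E2} implies \eqref{E1}. Otherwise the curve $a=\epsilon^{-1}\cdot c$ satisfies $a_1(0)=1$ and $\eta_J(a)\le C\eta\epsilon^{-d}\le\frac12$, by the choice of $\Lambda$. Apply lemma \ref{away} to $a$ and multiply the lift by $\epsilon$. The resulting lift of $c$ has $E\le C\epsilon(\eta\epsilon^{-d})^{1/d}=C\eta^{1/d}$.
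\end{proof}

\section{Twice differentiable lifts}\label{secmain}

\begin{theorem}\label{main}
Let $\rho:G\to O(V)$ be a representation of a compact Lie group, let $d\ge\max\{2,d(\rho)\}$, and let $k>d$. Every $C^k$-curve $c:I\to\sigma(V)$ on an open interval has a $C^1$-lift $\bar c:I\to V$ such that:
\begin{enumerate}
\item $\bar c$ has an expansion of order $k/d$ at every point of $I$.
\item $\bar c'$ has locally finite $p$-variation, where $p=\max\{1,d/(k-d)\}$.
\end{enumerate}
Given open intervals $I_0\Subset I_1\Subset I$, the lift can be chosen so that
\begin{equation}\label{bound}
\sup_{I_0}|\bar c'|+\Var_p(\bar c';I_0)\le C\max_i\|c_i\|_{C^k(\overline{I_1})}^{1/d_i},
\end{equation}
with $C$ independent of $c$.
\end{theorem}

\begin{proof}
Choose a chain with union $I$ and $2J_\nu\subseteq I$. Arrange that the finitely many members meeting $I_0$, and their neighbors, depend only on $I_0$ and $I_1$ and satisfy $2J_\nu\subseteq I_1$. Apply \eqref{E2} on each $2J_\nu$, and then proposition \ref{glue} and \eqref{cover}.
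\end{proof}

\begin{corollary}\label{twice}
Every $C^{2d}$-curve in $\sigma(V)$ has a global lift which is twice differentiable at every point and belongs to $W^{2,1}_{\mathrm{loc}}$. It can be chosen so that $\sup_{I_0}|\bar c'|+\int_{I_0}|\bar c''|$ is bounded by the right side of \eqref{bound} with $k=2d$.
\end{corollary}

\begin{proof}
Here $s=2$ and $p=1$. By (1), $\bar c'$ is differentiable everywhere. By (2), its derivative is locally integrable, with integral at most the variation of $\bar c'$. An everywhere differentiable function with integrable derivative is absolutely continuous \cite[Theorem 7.21]{Ru}.
\end{proof}

\begin{corollary}\label{hyp}
Consider a family of hyperbolic polynomials of degree $n\ge2$ with coefficients in $C^{2n}(U)$, where $U\subseteq\R^q$ is open.
\begin{enumerate}
\item If $U$ is an interval, the roots can be chosen twice differentiable and in $W^{2,1}_{\mathrm{loc}}(U)$.
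\item For every $q$, the gradients of the increasingly ordered roots have locally bounded variation in $U$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is corollary \ref{twice} for the symmetric group. For (2) we use, as in \cite{Ra}, that the sum $\phi$ of the $j$ largest coordinates on $\R^n$ is convex and $\sqrt n$-Lipschitz. Let $x$ be the system of roots along a segment given by corollary \ref{twice}. Taking second differences shows that $(\phi\circ x)''\ge-\sqrt n\,|x''|$ as distributions. So $(\phi\circ x)''$ is a measure whose mass on $I_0$ is at most $CE_{I_0}(x)$. This bound is locally uniform over parallel segments, by \eqref{bound}. Each ordered root $\lambda$ is a difference of two such sums. By Fubini's theorem, $\partial_\xi^2\lambda$ is a Radon measure for every direction $\xi$. Polarization gives the same for all second derivatives.
\end{proof}

\section{Orthogonal lifts}\label{secorth}

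A lift is \emph{orthogonal} if $\bar c'\perp\g.\bar c$ everywhere. For a polar representation, theorem \ref{main} gives orthogonal lifts for all $k>d$: one lifts into a section, as in \cite[section 6]{III}. For other representations the passage to a slice changes the notion of orthogonality, so we work with a wider class of conditions.

\subsection{Gauges}\label{gauges}
A \emph{gauge} on an open invariant subset of $\R\times V$ is a pair of smooth equivariant maps $M(t,y)$ and $\beta(t,y)$, with values in the positive definite symmetric operators on $V$ and in $V$, respectively. A $C^1$-curve $\gamma$ is \emph{horizontal} if
\[
M(t,\gamma)\gamma'+\beta(t,\gamma)\perp\g.\gamma.
\]
Equivalently, $\gamma'$ minimizes $L(t,\gamma,w)=\frac12\langle Mw|w\rangle+\langle\beta|w\rangle$ over $w\in\gamma'+\g.\gamma$. For the gauge $(\id,0)$ this is orthogonality. We use three operations.

(a) \emph{Slices.} In the notation of \ref{slice}, $V=N\oplus\m.(v+x)$ for $x\in B$. For $w\in N$, let $A(t,x,w)\in\m$ be the minimizer of $X\mapsto L(t,v+x,w+X(v+x))$. It is smooth, and affine in $w$. The minimum value is $H$-invariant and quadratic in $w$, with positive definite leading part. Dropping its constant term, we obtain a gauge for $H\to O(N)$.

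Every $C^1$-curve in the tube can be written as $\gamma=g(t)(v+x(t))$ with $g^{-1}g'\in\m$, by lifting its projection to $G/H$. Note that $\g.(v+x)=\h.x\oplus\m.(v+x)$. Minimizing first over $\m$ shows that $\gamma$ is horizontal if and only if $x$ is horizontal and
\begin{equation}\label{ode}
g'=gA(t,x,x').
\end{equation}

(b) \emph{Division by $t$.} Let the gauge be defined near $(0,0)$. The operator $M(0,0)$ is symmetric and commutes with $G$, and $\beta(0,0)\in V^G$. So $M(0,0)y+\beta(0,0)\perp\g.y$ for all $y$. Hence, for $t\ne0$, the curve $ty(t)$ is horizontal if and only if $y(t)$ is horizontal for
\[
\tilde M=M(t,ty),\qquad
\tilde\beta=t^{-1}\big((M(t,ty)-M(0,0))y+\beta(t,ty)-\beta(0,0)\big).
\]
This gauge is smooth across $t=0$.

(c) \emph{Fixed vectors.} A lift $c^G+x$ is horizontal if and only if $x$ is horizontal in $W$ for
\[
M^W=\pr_WM|_W,\qquad\beta^W=\pr_W\big(M(c^G)'+\beta\big),
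\]
where $M$ and $\beta$ are evaluated at $(t,c^G(t)+x)$. This pair is only $C^{k-1}$ in $t$. By equivariance, $\beta^W(t,0)=0$.

\begin{lemma}\label{compare}
Let $\gamma$ be a horizontal lift and $\tilde\gamma$ any $C^1$-lift of $c$ on an open interval.
\begin{enumerate}
\item $|\gamma'|\le C(|\tilde\gamma'|+|\beta(t,\gamma)|)$, where $C$ depends only on bounds for $M$ and $M^{-1}$ along $\gamma$. Here the gauge need only be continuous.
\item If $\tilde\gamma$ is horizontal too, then $\gamma=g\tilde\gamma$ on some open subinterval, for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_*$ be generic. After applying an element of $G$ we have $\tilde\gamma(t_*)=\gamma(t_*)$. By lemma \ref{slice}, $\langle M\gamma'+\beta\,|\,\gamma'-\tilde\gamma'\rangle=0$ at $t_*$. This gives (1) at generic points, and by continuity everywhere.

Near $t_*$ both lifts have the form $\exp(X)(v+x)$ with the same curve $x$ in $N^H$. The derivative of this expression with respect to $X$ maps $\m$ isomorphically onto the tangent space of the orbit. So horizontality expresses $X'$ as a smooth function of $(t,X,x,x')$. Uniqueness for this differential equation gives (2).
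\end{proof}

By (2), horizontal lifts on the members of a chain can be glued by constant elements of $G$.

\begin{proposition}\label{orthex}
If $d\nmid k$, then every $C^k$-curve in $\sigma(V)$ has an orthogonal $C^1$-lift with an expansion of order $s$ at every point.
\end{proposition}

\begin{proof}
We prove this for horizontal lifts, for every gauge whose domain contains the graphs of all lifts, by induction over $G$. If $V=V^G$ there is nothing to show. Note that $0<s-m<1$.

Let $t_0=0$ be a point which is not flat. Follow the construction in proposition \ref{red}, applying (a) at each passage to a slice and (b) at each division. We arrive at a gauge near $(0,0)$ for the proper subgroup $G_{m+1}$. By induction, $b$ has a horizontal lift $x$ on each side of $0$, with expansions of order $s$ at all $t\ne0$. Compare $x$ on $\pm D_r$ with the lifts given by \eqref{E2}. Lemma \ref{compare}(1) yields
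\[
x'=o(|t|^{s-m-1})+O(1)=o(|t|^{s-m-1}).
\]
So $x$ has an expansion of order $s-m>0$ at $0$, with polynomial $0$.

We now undo the steps. Multiplication by $t$ raises the order at $0$ by one and preserves the order elsewhere. To undo a slice step, suppose that $x$ has an expansion of order $\lambda>0$ at $0$, with polynomial $Q$. Let $g_0$ be the smooth solution of $g_0'=g_0A(t,Q,Q')$ with $g_0(0)=\id$, and let $g$ solve \eqref{ode} on either side of $0$. We regard both as curves in $\rho(G)$. Then
\[
(gg_0^{-1})'=g\big(A(t,x,x')-A(t,Q,Q')\big)g_0^{-1}=o(|t|^{\lambda-1}),
\]
which is integrable. Multiplying $g$ from the left by a constant on each side, we achieve $gg_0^{-1}\to\id$. Then $g$, and hence $g(v+x)$, has an expansion of order $\lambda$ at $0$. The same computation at points $t\ne0$, where $g$ is $C^1$, shows that the order $s$ is preserved there. After all steps we have a lift of $c$ near $0$ with expansions of order $s$ everywhere. It is $C^1$, and it is horizontal at $0$ by continuity.

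Glue these local lifts on each component of the complement of the flat set $F$. Write the result as $c^G+x$, and put $x=0$ on $F$. Let $c^G+\tilde x$ be the lift from theorem \ref{main}. At $t_0\in F$ we have $|x|=|\tilde x|=o(|t-t_0|^s)$, so the expansion of $\tilde x$ gives $\tilde x'=o(|t-t_0|^{s-1})$. By (c) and lemma \ref{compare}(1),
\[
|x'|\le C(|\tilde x'|+|x|)=o(|t-t_0|^{s-1})
\]
off $F$, while $x'=0$ on $F$. So the lift is $C^1$ and has the required expansion at $t_0$. It is horizontal there, since the orbit is a point.
\end{proof}

\begin{proposition}\label{orthest}
For every $k>d$, each orthogonal $C^1$-lift of a $C^k$-curve satisfies \eqref{bound}.
\end{proposition}

\begin{proof}
Let $J=[-1,1]$. We now allow gauges on $J\times V$ which, together with all their $y$-derivatives, are merely $C^1$ in $t$. Such a gauge has \emph{size $\eta$} if on compact sets
\[
M,\ M^{-1}=O(1),\qquad\partial_tM,\ \beta,\ \partial_t\beta=O(\eta),
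\]
and likewise for each $y$-derivative of these maps. The implied constants are regarded as fixed, and $C$ may depend on them. We prove by induction over $G$:
\begin{quote}
If $\|c\|_J\le K$, $\eta_J(c)\le\eta\le K$, and the gauge has size $\eta$, then every horizontal $C^1$-lift $\gamma$ satisfies $E_{\frac12J}(\gamma)\le C\eta^{1/d}$.
\end{quote}
The gauge $(\id,0)$ has every size and is invariant under scaling. So the claim gives \eqref{E2} for every orthogonal lift, and \eqref{bound} follows from \eqref{cover}.

Operation (c) preserves the size $\eta$, because $(c^G)'$ and $(c^G)''$ are $O(\eta)$. So we may assume that $V^G=\{0\}$, and then $\beta(t,0)=0$. We record the effect of the three substitutions used in section \ref{secE}.

(i) \emph{Scaling.} The substitution $\gamma(t_0+hu)=\lambda\hat\gamma(u)$, with $0<h\le1$ and $0<\lambda\le C$, leads to the gauge
\[
\big(M(t_0+hu,\lambda y),\ h\lambda^{-1}\beta(t_0+hu,\lambda y)\big).
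\]
It has size $\eta$, since $\beta(t,0)=0$.

(ii) \emph{Slices.} In (a), the new $M$ is a smooth function of $x$ and the old $M$. The new $\beta$ and $A(t,x,0)$ are linear in the old $\beta$, with coefficients of the same kind. So the new gauge has size $\eta$. We shrink $B$ and extend the gauge to $N$, interpolating with $(\id,0)$ by an invariant cutoff. If $E(x)\le C$, then $\|A(t,x,x')\|_p\le C(\eta+E(x))$. Hence \eqref{ode} and $\gamma'=g(x'+A.(v+x))$ give $E(\gamma)\le C(\eta+E(x))$.

(iii) \emph{Division.} For a gauge of size $1$, the formulas in (b) give $\partial_t\tilde M=O(1)$, $\tilde\beta=O(1)$, and $\partial_t\tilde\beta=O(1/|t|)$, with all $y$-derivatives. After $\pm2D_r$ is rescaled to $J$, this gauge therefore has size $r$.

We now repeat the estimates of section \ref{secE} for the given lift $\gamma$, using \eqref{cover} in place of gluing. The estimate of lemma \ref{away}, with $\eta$ in place of $\eta_J(c)$, follows from (ii) and the induction hypothesis.

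For gauges of size $1$, the estimate of lemma \ref{key} follows from this, using (i) on the central interval and (iii) on the outer ones; note that $r\le\delta/r+r$. If $\delta=0$, we do not use lemma \ref{nonflat}. Instead we let $r_1\to0$, which is possible because the outer bounds do not depend on $r_1$ and $\gamma'$ is continuous.

By (i), step 1 of theorem \ref{allE} then gives \eqref{local} for $\gamma$ at every point with $h>0$. At points with $h=0$ we have $|\gamma|^2=c_1=o(|t-t_0|^2)$, so $\gamma'(t_0)=0$. By Besicovitch's covering theorem, countably many of the intervals $J_{t_0}$, with bounded overlap, cover the points with $h>0$. So \eqref{cover} gives $E_{\frac12J}(\gamma)\le C$ whenever $[c]_J\le1$, and step 2 is not needed.

Finally, step 3 uses only this bound, lemma \ref{away}, and the scalings (i) with $\lambda=C\eta^{1/d}$ or $\lambda=\epsilon$. In the second case $\eta\le C\eta\epsilon^{-d}$, so the gauge has the size required in lemma \ref{away}. This proves the claim.
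\end{proof}

\begin{theorem}\label{orth}
If $d\nmid k$, the lift in theorem \ref{main} can be chosen orthogonal. For every $k>d$ there is an orthogonal $C^1$-lift satisfying \eqref{bound}. In particular, every $C^{2d+1}$-curve has an orthogonal twice differentiable lift in $W^{2,1}_{\mathrm{loc}}$.
\end{theorem}

\begin{proof}
Combine propositions \ref{orthex} and \ref{orthest}. If $d\mid k$, apply the first of them with $k-1$, which exceeds $d$ and is not divisible by $d$. The last assertion follows as in corollary \ref{twice}.
\end{proof}

\section{Sharpness}\label{secsharp}

In this section $d=d(\rho)\ge2$.

\begin{example}[The order of differentiability]
Suppose that $v$ and $w$ lie in different orbits which no invariant of degree less than $d$ separates. For $m\ge1$ put $c(t)=\sigma(t^mv)$ if $t\ge0$ and $c(t)=\sigma(t^mw)$ if $t\le0$. This curve is of class $C^{md-1,1}$. If a lift had the form $P+o(|t|^m)$ with a polynomial $P$, then $\bar c(t)/t^m$ would converge to a point of both orbits. So $C^{md}$ cannot be replaced by $C^{md-1,1}$ in theorem \ref{main}(1). For $m=2$ the curve has no twice differentiable lift.
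\end{example}

Such vectors exist whenever $\R[V]^G$ is a polynomial algebra, for instance for all finite reflection groups. Indeed, for a minimal system of generators $\sigma(V)$ then has interior points.

\begin{example}[The exponent $p$]
Let $\R[V]^G$ be a polynomial algebra, and use a minimal system of generators with $d_n=d$. Let $d<k<2d$ and $1\le q<p$. Choose $\mu>0$ with $k/d<1/\mu\le1+1/q$, and a segment $y+[-a,a]e_n\subseteq\sigma(V)$ with $a>0$. Put $c(t)=0$ for $t\le0$, and
\[
c(t)=e^{-1/t}\cdot\big(y+a\sin(e^{\mu/t})\,e_n\big)\qquad(t>0).
\]
Since $k\mu<d$, this is a $C^k$-curve. We show that $\bar c'$ has infinite $q$-variation near $0$ for every $C^1$-lift $\bar c$.

Define $t_j$ by $e^{\mu/t_j}=(j+\frac12)\pi$, and put $J_j=[t_{j+d+1},t_j]$ and $\lambda_j=e^{-1/t_j}$. Then $|J_j|\le C/j$, $\lambda_j\ge j^{-1/\mu}/C$, and $|\bar c|\le C\lambda_j$ on $J_j$. For large $j$, the function $c_n/\lambda_j^d$ is alternately close to $y_n+a$ and to $y_n-a$ at $d+2$ points of $J_j$. So its uniform distance from the polynomials of degree at most $d$ is at least $a/2$.

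Let $o_j$ be the oscillation of $\bar c'$ on $J_j$. There $\bar c$ is within $|J_j|o_j$ of an affine map $\ell$, and $\sigma_n\circ\ell$ is a polynomial of degree at most $d$. It follows that $|J_j|o_j\ge\lambda_j/C$, so $o_j^q\ge1/(Cj)$. Summing over the multiples $j$ of $d+1$ proves the assertion. In particular, $C^{2d-1}$-curves need not have lifts in $W^{2,1}_{\mathrm{loc}}$.
\end{example}

\begin{example}[Orthogonal lifts when $d\mid k$]
Let $U(1)$ act on $\mathbb C^2$ by scalars, so that $d=2$. For $0<|t|<1$ put $\ell=\log(1/|t|)$ and $\zeta=\ell^{-1/2}e^{i\ell}$. Let $c(t)=\sigma(t^m,t^m\zeta)$ and $c(0)=0$. Since $t^l\zeta^{(l)}\to0$ for all $l\ge0$, the curve $c$ is of class $C^{2m}$. For $t>0$ a differentiable lift has the form $e^{i\vartheta}t^m(1,\zeta)$, and it is orthogonal if and only if
\[
\vartheta'(1+|\zeta|^2)+\operatorname{Im}(\bar\zeta\zeta')=0,\qquad\text{that is,}\qquad\vartheta=-\log(\ell+1)+\mathrm{const}.
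\]
So $\bar c(t)/t^m$ has no limit at $0$, and no orthogonal lift has an expansion of order $m$ there. For $m=1$ there is no orthogonal differentiable lift, and for $m=2$ there is no orthogonal twice differentiable lift.
\end{example}

For $\{\pm1\}$ acting on $\R$, the following is due to Bony, Broglia, Colombini, and Pernazza \cite{BBCP}.

\begin{proposition}
Suppose that $\rho$, or one of its slice representations, has a disconnected orbit. For every modulus of continuity $\omega$ there is a $C^\infty$-curve in $\sigma(V)$ which has no $C^{1,\omega}$-lift near $0$. In particular there is a $C^\infty$-curve with no lift of class $C^2$, or of class $W^{2,q}$ for any $q>1$.
\end{proposition}

\begin{proof}
We may assume that $\omega(r)\ge r$. The curve constructed below vanishes at $0$. If $\tau\circ x$ is such a curve for the slice at $v$, then $\sigma(v+x)$ is one for $\rho$. Indeed, the $N$-component of $\psi^{-1}$ turns a $C^{1,\omega}$-lift through $v$ into a $C^{1,\omega}$-lift of $\tau\circ x$.

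So let $gv\notin G^0v$, where $G^0$ is the identity component. In $V\otimes\mathbb C$ write $v=\sum v_\vartheta$ with $gv_\vartheta=e^{2\pi i\vartheta}v_\vartheta$ and $0\le\vartheta<1$. Using principal branches, put
\[
\gamma(t)=tv_0+\sum_{\vartheta\ne0}(t+i)^\vartheta(t-i)^{1-\vartheta}v_\vartheta\qquad(t\in\R).
\]
This is a real analytic curve in $V$. The quotient $\gamma(t)/t$ tends to $v$ as $t\to+\infty$ and to $gv$ as $t\to-\infty$. In eigencoordinates for $g$, an invariant contains only monomials whose numbers $\vartheta$ add up to an integer. Hence $\sigma_i\circ\gamma$ is a polynomial of degree at most $d_i$.

The curve $\sigma\circ\gamma$ has no affine lift $\ell$. Otherwise there would be $g_1\in G$ with $\gamma(t)\in G^0g_1\ell(t)$ for uncountably many $t$. By analyticity, applied to the $G^0$-invariant polynomials, this would hold for all $t$. Dividing by $t$ and letting $t\to\pm\infty$ would give $gv\in G^0v$.

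Let $\chi_j$ be smooth functions with disjoint supports shrinking to $0$, such that $\chi_j=1$ near $t_j=2^{-j}$. Put
\[
c(t)=\sigma\Big(\sum_ja_j\chi_j(t)\,\epsilon_j\gamma\big((t-t_j)/\epsilon_j\big)\Big).
\]
The map $\sigma(\epsilon\gamma(t/\epsilon))$ is polynomial in $(t,\epsilon)$. So if $a_j>0$ decreases fast enough, $c$ is $C^\infty$ for every choice of $\epsilon_j\in(0,1]$. Choose $\epsilon_j$ so small that $\chi_j=1$ for $|t-t_j|\le j\epsilon_j$ and $\omega(j\epsilon_j)\le a_j/j$.

If $\bar c$ were a $C^{1,\omega}$-lift, then $\bar c(t_j+\epsilon_ju)/(a_j\epsilon_j)$ would lift $\sigma\circ\gamma$ on $[-j,j]$, and its derivative would oscillate by $O(1/j)$. These curves are locally uniformly bounded, so a subsequence would converge to an affine lift. This is a contradiction. For the last assertion take $\omega$ weaker than every H\"older modulus.
\end{proof}

\begin{remark*}
The proposition applies to every nontrivial representation of a finite group. It also applies to some connected groups, such as $U(1)$ acting on $\mathbb C^2$ with weights $1$ and $2$.
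\end{remark*}

\end{document}
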